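\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{caption}

\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{teo}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Positive cubature formulas from Hecke operators]{Positive cubature formulas of optimal order from Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Positive cubature formulas of fixed degree for the $n$-dimensional cube with the Chebyshev weight of the second kind, that is, for a product of semicircle laws, are studied. For every $t$, formulas of degree $2t+1$ with at most $(2+o(1))n^t$ nodes, all of them in the cube, are supplied. This matches Stroud's lower bound up to a factor depending only on $t$, so the least number of nodes has order $n^t$. That order was known for the constant weight and for the Chebyshev weight of the first kind, where it comes from BCH codes and related abelian constructions. We show that the present weight cannot be reduced to those cases by convolution. Our nodes come from Hecke operators for a congruence subgroup of $\GL_2(\F_q[\theta])$.
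\end{abstract}

\maketitle

\section{Introduction}

Integrals in many variables are usually approximated by finite sums. A {\it cubature formula of degree $d$} for a probability measure $\mu$ on $\R^n$ consists of nodes $x_1,\ldots,x_N\in\R^n$ and real weights $w_1,\ldots,w_N$ such that
\[
\int F\,d\mu=\sum_{l=1}^N w_lF(x_l)
\]
for every polynomial $F$ of total degree at most $d$. It is {\it positive} when all the weights are. Positive formulas are numerically stable, and they can be regarded as small sample spaces with the same moments as $\mu$ up to order $d$. Spherical designs and orthogonal arrays are examples.

A long-standing problem asks how the least number of nodes grows when the degree is fixed and $n$ tends to infinity. The following two results give the general lower and upper bounds.

\begin{teo}\label{stroud}
Let $\mu$ be a probability measure on $\R^n$ whose support is compact and has nonempty interior.
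\begin{enumerate}
\item \cite{stroud} Every cubature formula of degree $2t$ for $\mu$ has at least $\binom{n+t}{t}$ nodes.
\item \cite{tch} There is a positive formula of degree $d$ for $\mu$ with at most $\binom{n+d}{d}$ nodes, all of them in the support of $\mu$.
\end{enumerate}
\end{teo}

Thus, in degree $2t$, the exponent of $n$ lies between $t$ and $2t$. For symmetric product measures the lower exponent is attained if negative weights are allowed \cite{nr,hn}. Positive formulas are much harder to find. Victoir \cite{vic} and Kuperberg \cite{kup1} obtained them by thinning large formulas with orthogonal arrays. With extended BCH codes, this procedure gives the next result.

\begin{teo}\label{kuper} \cite{kup1}
Fix $t\geq 1$ and a prime power $s$. Assume that the convolution of $\ell$ centrally symmetric equal-weight formulas, with $s$ nodes each, is a formula of degree $2t+1$ for $\mu$. Then $\mu$ has a positive formula of degree $2t+1$ with $O\big(\ell^{\,2t-1-\lfloor (2t-1)/s\rfloor}\big)$ nodes.
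\end{teo}

For $t\geq 3$ the above exponent equals $t$ only when $s=2$. Kuperberg \cite{kup1} showed that $s=2$ is possible for the constant weight on the cube, where the optimal order is therefore $n^t$. The same order holds for the Chebyshev weight of the first kind, by projecting the formulas for the torus in \cite{kup2}, which are close relatives of the sets of Bose and Chowla \cite{bc}. As far as we know, these are the only classical product weights for which the order of positive formulas has been determined in every degree. For a general symmetric weight one applies Theorem \ref{kuper} with $s$ large, and the exponent is $2t-1$.

In this paper we solve the problem for the Chebyshev weight of the second kind. After a change of scale, this is the product measure $\sigma^n$, where
\[
d\sigma(x)=\frac{1}{2\pi}\sqrt{4-x^2}\,dx,\qquad x\in[-2,2],
\]
is the semicircle, or Sato--Tate, law. Minimal formulas for it in two variables go back to Morrow and Patterson \cite{mp}. Denote by $N(n,d)$ the least number of nodes of a positive formula of degree $d$ for $\sigma^n$ with nodes in $[-2,2]^n$. We prove that, for every fixed $t\geq1$,
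\[
\frac{n^t}{t!}\;\leq\; N(n,2t)\;\leq\; N(n,2t+1)\;\leq\;(2+o(1))\,n^t .
\]
We also show that, in large degree, the moments of $\sigma$ are not those of a convolution of the measures used in \cite{kup1,kup2}. The corresponding problems for the Gaussian measure and for the sphere (see \cite{az,mis} for recent accounts of the latter) are not solved here.

The earlier optimal formulas can be described by means of Dirichlet characters of the polynomial ring $\F_q[\theta]$. A node is the list of values of a character at the polynomials $\theta-a$, and exactness holds because different polynomials of small degree are not congruent. We replace $\GL_1$ by $\GL_2$. A node is then a list of eigenvalues of the Hecke operators attached to the polynomials $\theta-a$, and exactness holds because a matrix with a large lower left entry moves a neighbourhood of the cusp far away from itself.

The ingredients are classical. Cubature formulas were related to commuting self-adjoint operators by Putinar \cite{put} and by Degani, Schiff and Tannor \cite{dst}. Suitably weighted Hecke eigenvalues are known to approach the semicircle law through formulas of Petersson--Kuznetsov type, see for instance Bruggeman \cite{bru}. Our Proposition \ref{orto} is a formula of this type over a function field, in the range where no Kloosterman sum occurs. Hecke operators and Fourier expansions over function fields are treated by Weil \cite{weil}, and the quotient graphs we need are studied in \cite{serre,gn}. Our contribution is the application to cubature, which rests on the fact that the range of exact orthogonality is, up to a constant factor, as large as the size of the quotient permits.

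The paper is organized as follows. Section \ref{tree} recalls the tree of $\PGL_2$ and counts the vertices of its quotient that lie outside the cusps. Section \ref{hecke} introduces the Hecke operators and proves the properties we use. Section \ref{fourier} contains the orthogonality relation. The main results, Theorem \ref{main} and Corollary \ref{order}, are in Section \ref{cubature}. The only deep theorem we quote is the Ramanujan bound of Drinfeld, and it serves only to place the nodes inside the cube. Finally, Section \ref{gegen} shows which Gegenbauer weights can be reached by convolution from the old and new formulas.

\section{The tree and its quotient}\label{tree}

Throughout, $q$ is a prime power, $t$ is a positive integer and $D=t+3$. Set $A=\F_q[\theta]$, $K=\F_q((\theta^{-1}))$ and $\OO=\F_q[[\theta^{-1}]]$. The absolute value on $K$ satisfies $|a|=q^{\deg a}$ for nonzero $a\in A$, and $K=A\oplus\theta^{-1}\OO$. Fix a monic irreducible polynomial $Q\in A$ of degree $D$ and consider the group
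\[
\Gamma=\left\{\sm abcd\in\GL_2(A)\;:\;Q\mid c\right\}.
\]

The group $\GL_2(K)$ acts on the left on $\X=\GL_2(K)/K^*\GL_2(\OO)$, the set of vertices of the Bruhat--Tits tree. By column operations, every element of $\X$ is the class $[x,k]$ of a matrix $\sm{\theta^k}{x}{0}{1}$, with $k\in\mathbb{Z}$ and $x\in K/\theta^k\OO$ uniquely determined. For $a,b,d\in A$ with $ad\neq0$,
\begin{equation}\label{action}
\sm ab0d[x,k]=\left[\frac{ax+b}{d},\;k+\deg a-\deg d\right].
\end{equation}
We call $k$ the {\it height} of $[x,k]$.

\begin{lem}\label{height}
Let $\gamma=\sm abcd\in\Gamma$ send a vertex of height $k$ to a vertex of height $k'$. If $c=0$, then $k'=k$. If $c\neq0$, then $k+k'\leq-2D$.
\end{lem}
\begin{proof}
If $c=0$, then $a,d\in\F_q^*$ and (\ref{action}) applies. In general, for a matrix $g\in\GL_2(K)$ with bottom row $(u,v)$, the number $|\det g|/\max\{|u|,|v|\}^2$ depends only on the class of $g$ in $\X$, and its value at $[x,k]$ is $q^k$. The matrix $\gamma\sm{\theta^k}{x}{0}{1}$ has bottom row $(c\theta^k,cx+d)$ and determinant of absolute value $q^k$. When $c\neq0$ we get $q^{k'}\leq q^{-k}|c|^{-2}$, and $|c|\geq q^D$ because $Q\mid c$.
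\end{proof}

Write $v_j=[0,j]$ for $j\geq0$. The following result describes the action of the whole group $\GL_2(A)$.

\begin{teo}\label{reduction} \cite[Chapter II, \S1.6]{serre}
Every element of $\X$ is equivalent under $\GL_2(A)$ to exactly one $v_j$, $j\geq0$. The stabilizer of $v_0$ is $G_0=\GL_2(\F_q)$ and, for $j\geq1$, the stabilizer of $v_j$ is
\[
G_j=\left\{\sm ab0{a'}\;:\;a,a'\in\F_q^*,\ b\in A,\ \deg b\leq j\right\}.
\]
\end{teo}

In particular, the stabilizer $\Gamma_z$ in $\Gamma$ of any $z\in\X$ is finite. Set $W=\sm0{-1}Q0$. We say that the orbits $\Gamma v_j$ and $\Gamma Wv_j$, $j\geq0$, are {\it outer}, and that all other orbits of $\Gamma$ in $\X$ are {\it inner}.

\begin{pro}\label{count}
The number of inner orbits is at most
\[
I(q,t)=\left\lfloor\frac{q^{t+3}-1}{q^3-q}\right\rfloor+\sum_{i=1}^{t+1}\frac{q^i-1}{q-1}+t+3 .
\]
\end{pro}
\begin{proof}
Reducing the bottom row modulo $Q$ identifies $\Gamma\backslash\GL_2(A)$ with the projective line $\mathbb{P}^1(A/Q)$, which has $q^D+1$ points. By Theorem \ref{reduction}, the orbits of $\Gamma$ contained in $\GL_2(A)v_j$ correspond to the orbits of $G_j$ acting on the right on this line. The point $(0:1)$ corresponds to the outer orbit $\Gamma v_j$.

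Assume $j=0$. The group $G_0$ acts through $\PGL_2(\F_q)$, which has order $q^3-q$ and whose nontrivial elements fix at most two points. By Burnside's lemma there are at most $2+(q^D-1)/(q^3-q)$ orbits. So at most $1+\lfloor(q^D-1)/(q^3-q)\rfloor$ of them are inner.

Assume now $j\geq1$. The matrix $\sm ab0{a'}$ fixes $(0:1)$ and sends $(1:d)$ to $(1:(a'd+b)/a)$. If $j\leq D-1$, the orbits of the points $(1:d)$ correspond to the orbits of $\F_q^*$ on the quotient of $A/Q$ by the polynomials of degree at most $j$. That quotient has dimension $D-1-j$ over $\F_q$, so there are $1+(q^{D-1-j}-1)/(q-1)$ such orbits. If $j\geq D$, the points $(1:d)$ form a single orbit, which corresponds to the vertex
\[
\sm0{-1}10v_j=[0,-j]=Wv_{j-D}
\]
and is therefore outer. Adding the contributions of $j=0,1,\ldots,D-1$ and recalling that $D=t+3$, we obtain $I(q,t)$.
\end{proof}

\section{Hecke operators}\label{hecke}

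Let $\HH$ be the Hilbert space of the $\Gamma$-invariant functions $\X\to\mathbb{C}$ that have finite norm for the inner product
\[
\langle f,g\rangle=\sum_{z\in\Gamma\backslash\X}\frac{f(z)\overline{g(z)}}{|\Gamma_z|}.
\]
For a monic polynomial $m\in A$ prime to $Q$, define
\[
\Delta_m=\left\{\sm abcd\;:\;a,b,c,d\in A,\ Q\mid c,\ ad-bc\in\F_q^*\,m\right\}.
\]
This set is stable under multiplication by $\Gamma$ on both sides. Lemma \ref{cosets} and Proposition \ref{basic} are standard, and we include their short proofs.

\begin{lem}\label{cosets}
The set $\Delta_m$ is the disjoint union of the cosets $\Gamma\sm ab0d$, where $a$ and $d$ are monic, $ad=m$ and $b$ runs over a system of residues modulo $d$.
\end{lem}
\begin{proof}
Let $(u,c)^{\top}$ be the first column of $M\in\Delta_m$ and $g=\gcd(u,c)$. Since $g$ divides $m$, it is prime to $Q$, and so $Q\mid c/g$. Hence $\Gamma$ contains a matrix $\gamma$ with bottom row $(-c/g,u/g)$, and $\gamma M$ is upper triangular. Left multiplication by upper triangular elements of $\Gamma$ makes the diagonal entries monic and changes the upper right entry by an arbitrary multiple of the lower right one. Finally, an element of $\Gamma$ relating two of the listed matrices must be upper triangular with ones on the diagonal, so the two matrices coincide.
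\end{proof}

For a $\Gamma$-invariant function $f$, the function
\[
T_mf(z)=q^{-(\deg m)/2}\sum_{M\in\Gamma\backslash\Delta_m}f(Mz)
\]
is well defined and $\Gamma$-invariant. From now on, $P$ and $P'$ denote monic polynomials of degree one, which are prime to $Q$. By Lemma \ref{cosets} and (\ref{action}),
\begin{equation}\label{TP}
T_Pf[x,k]=q^{-1/2}\Big(f[Px,k+1]+\sum_{b\in\F_q}f\Big[\frac{x+b}{P},k-1\Big]\Big).
\end{equation}

\begin{pro}\label{basic}
With the above notation, the following statements hold.
\begin{enumerate}
\item $T_P$ is a bounded self-adjoint operator on $\HH$.
\item $T_PT_{P'}=T_{P'}T_P$.
\item If $f$ is $\Gamma$-invariant, so is $f\circ W$, and $T_P(f\circ W)=(T_Pf)\circ W$.
\end{enumerate}
\end{pro}
\begin{proof}
Let $r(z,z')$ be the number of matrices $M\in\Delta_P$ with $Mz=z'$. A coset $\Gamma M$ such that $Mz\in\Gamma z'$ contains exactly $|\Gamma_{z'}|$ of them. Therefore
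\[
T_Pf(z)=q^{-1/2}\sum_{z'\in\Gamma\backslash\X}\frac{r(z,z')}{|\Gamma_{z'}|}f(z'),\qquad \sum_{z'\in\Gamma\backslash\X}\frac{r(z,z')}{|\Gamma_{z'}|}=q+1 .
\]
Taking adjugates is an involution of $\Delta_P$, and the adjugate of $M$ acts on $\X$ as $M^{-1}$. So $r(z,z')=r(z',z)$. By the Cauchy--Schwarz inequality, the double sum
\[
\langle T_Pf,g\rangle=q^{-1/2}\sum_{z,z'}\frac{r(z,z')}{|\Gamma_z||\Gamma_{z'}|}f(z')\overline{g(z)}
\]
converges absolutely and has modulus at most $q^{-1/2}(q+1)\|f\|\|g\|$. The symmetry of $r$ now proves (1).

For (2), assume $P\neq P'$. The products of the representatives for $P'$ by those for $P$ are
\[
\sm{PP'}001,\quad\sm{P'}{P'b}0P,\quad\sm P{b'}0{P'},\quad\sm1{b+b'P}0{PP'},\qquad b,b'\in\F_q .
\]
By Lemma \ref{cosets} they represent each coset of $\Gamma\backslash\Delta_{PP'}$ once. Thus $T_PT_{P'}=T_{PP'}$, which is symmetric in $P$ and $P'$.

Finally, $W\sm abcdW^{-1}=\sm d{-c/Q}{-Qb}a$. So conjugation by $W$ preserves both $\Gamma$ and $\Delta_P$, and (3) follows.
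\end{proof}

The space $\HH$ has infinite dimension. However, the next result shows that the operators $T_P$ differ from each other only on the inner orbits.

\begin{pro}\label{finite}
For every $f\in\HH$, the function $(T_P-T_{P'})f$ vanishes on all outer orbits.
\end{pro}
\begin{proof}
If $k\geq-1$, then $K=A+\theta^k\OO$. Since $\Gamma$ contains the translations $\sm1b01$, $b\in A$, we have $f[x,k]=f[0,k]$ for all $x$. So, for $j\geq0$, formula (\ref{TP}) gives
\[
T_Pf(v_j)=q^{-1/2}f[0,j+1]+q^{1/2}f[0,j-1],
\]
which does not depend on $P$. This holds for any $\Gamma$-invariant function. Applying it to $f\circ W$ and using Proposition \ref{basic}(3), we see that $T_Pf(Wv_j)$ does not depend on $P$ either.
\end{proof}

To locate the nodes we will use the Ramanujan bound, in the following form.

\begin{teo}\label{rama} \cite{dri,har}
The constant function $1$ and the function $[x,k]\mapsto(-1)^k$ belong to $\HH$. Their orthogonal complement is invariant under $T_P$, and the restriction of $T_P$ to it has norm at most $2$.
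\end{teo}

In the language of the cited papers, strong approximation identifies $\HH$ with the space of square-integrable automorphic functions on $\PGL_2$ over $\F_q(\theta)$ that have Iwahori level at $Q$ and are unramified elsewhere. The continuous spectrum is unitarily induced, and so it is tempered. The residual spectrum consists of characters of the determinant, which give the two functions in the statement. The cuspidal spectrum is tempered by Drinfeld's theorem \cite{dri}.

\section{Fourier coefficients and orthogonality}\label{fourier}

Fix a nontrivial additive character $\psi_0$ of $\F_q$ and, for $x=\sum_ix_i\theta^i\in K$, set $\psi(x)=\psi_0(x_{-1})$. The characters of the compact group $K/A$ are the maps $x\mapsto\psi(mx)$, $m\in A$. If $f$ is $\Gamma$-invariant, then $x\mapsto f[x,k]$ factors through the finite group $K/(A+\theta^k\OO)$. Hence there is a unique finite expansion
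\[
f[x,k]=\sum_{m\in A}\widehat f(m,k)\,\psi(mx).
\]
For a monic polynomial $m$, we define
\[
c_m(f)=q^{(\deg m)/2}\,\widehat f(m,-2-\deg m).
\]
A coefficient indexed by $m/P$ is understood to be zero when $P\nmid m$.

\begin{lem}\label{recursion}
For every monic $m$, it holds that $c_m(T_Pf)=c_{mP}(f)+c_{m/P}(f)$.
\end{lem}
\begin{proof}
Write $P=\theta-a$. For $m\in A$, the coefficient of $\theta^{-1}$ in $m/P$ is $m(a)$. So $\sum_{b\in\F_q}\psi(mb/P)$ equals $q$ if $P\mid m$ and $0$ otherwise. Substituting the expansion of $f$ in (\ref{TP}), we get
\[
\widehat{T_Pf}(m,k)=q^{-1/2}\widehat f(m/P,k+1)+q^{1/2}\widehat f(mP,k-1).
\]
It suffices to take $k=-2-\deg m$ and multiply by $q^{(\deg m)/2}$.
\end{proof}

This is the recurrence of the Chebyshev polynomials of the second kind, which are defined by $U_{-1}=0$, $U_0=1$ and $XU_j=U_{j+1}+U_{j-1}$, and are orthonormal for $\sigma$. Let $n\leq q$, choose distinct monic polynomials $P_1,\ldots,P_n$ of degree one and write $\mathbf{T}=(T_{P_1},\ldots,T_{P_n})$. For a tuple $\boldsymbol\alpha=(\alpha_1,\ldots,\alpha_n)$ of nonnegative integers, set
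\[
|\boldsymbol\alpha|=\sum_{i=1}^n\alpha_i,\qquad U_{\boldsymbol\alpha}=\prod_{i=1}^nU_{\alpha_i}(X_i),\qquad P^{\boldsymbol\alpha}=\prod_{i=1}^nP_i^{\alpha_i}.
\]

\begin{cor}\label{cheb}
For every $\Gamma$-invariant function $f$, one has $c_1(U_{\boldsymbol\alpha}(\mathbf T)f)=c_{P^{\boldsymbol\alpha}}(f)$.
\end{cor}
\begin{proof}
Assume $P\nmid m$ and consider the functionals $L_j=c_{mP^j}$, with $L_{-1}=0$. Lemma \ref{recursion} says that $L_{j+1}=L_j\circ T_P-L_{j-1}$ for $j\geq0$. By induction, $L_j=L_0\circ U_j(T_P)$. Now apply this to $P_1,\ldots,P_n$ in turn.
\end{proof}

Consider the vertices $z_0=[0,-2]$ and $z_1=[\theta^{-1},-2]$. They lie in different orbits of $\Gamma$. Indeed, since $-4>-2D$, Lemma \ref{height} shows that a matrix of $\Gamma$ sending $z_0$ to $z_1$ would be upper triangular, and then (\ref{action}) would give $\theta^{-1}\in A+\theta^{-2}\OO$, which is false. Let $e\in\HH$ be the function with value $|\Gamma_{z_0}|$ on $\Gamma z_0$, value $-|\Gamma_{z_1}|$ on $\Gamma z_1$ and value $0$ elsewhere.

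The vertices $[u\theta^{-1},-2]$, $u\in\F_q^*$, all lie in $\Gamma z_1$, because $\sm u001\in\Gamma$. Therefore, for $f\in\HH$,
\begin{equation}\label{riesz}
q\,c_1(f)=\sum_{u\in\F_q}f[u\theta^{-1},-2]\,\psi_0(-u)=f(z_0)-f(z_1)=\langle f,e\rangle .
\end{equation}

\begin{pro}\label{orto}
For every polynomial $F\in\R[X_1,\ldots,X_n]$ of degree at most $2t+1$,
\[
\frac{\langle F(\mathbf T)e,e\rangle}{\langle e,e\rangle}=\int F\,d\sigma^n .
\]
\end{pro}
\begin{proof}
The polynomials $U_{\boldsymbol\alpha}$ with $|\boldsymbol\alpha|\leq2t+1$ form a basis of the space under consideration. For $\boldsymbol\alpha=\mathbf0$ both sides equal $1$. For $1\leq|\boldsymbol\alpha|\leq2t+1$ the right-hand side is $0$, while (\ref{riesz}) and Corollary \ref{cheb} give
\[
\langle U_{\boldsymbol\alpha}(\mathbf T)e,e\rangle=q\,c_{P^{\boldsymbol\alpha}}(e).
\]
This number depends only on the values of $e$ at the vertices of height $-2-|\boldsymbol\alpha|$. So it is enough to show that no $\gamma\in\Gamma$ sends a vertex of height $-2$ to one of height $-2-|\boldsymbol\alpha|$. The two heights are different. Hence, by Lemma \ref{height}, such a $\gamma$ would force $-4-|\boldsymbol\alpha|\leq-2D$, that is, $|\boldsymbol\alpha|\geq2t+2$. This contradiction concludes the proof.
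\end{proof}

\section{Cubature formulas}\label{cubature}

We can now state our main result.

\begin{teo}\label{main}
Let $n$ and $t$ be positive integers and $q\geq n$ a prime power. Then $\sigma^n$ has a positive cubature formula of degree $2t+1$ whose nodes lie in $[-2,2]^n$ and whose number of nodes is at most
\[
B(q,t)=\left\lfloor\frac{q^{t+3}-1}{q^3-q}\right\rfloor+\sum_{i=1}^{t+1}\frac{q^i-1}{q-1}+2t+4 .
\]
\end{teo}
\begin{proof}
Consider the subspace
\[
\HH_1=\sum_{i=1}^n(T_{P_i}-T_{P_1})\HH .
\]
By Proposition \ref{finite} its elements are supported on the inner orbits, so $\dim\HH_1\leq I(q,t)$ by Proposition \ref{count}. The operators $T_{P_i}$ commute, and so they preserve $\HH_1$. They are self-adjoint, and so they also preserve $\HH_2=\HH_1^\perp$. For $f\in\HH_2$ and $g\in\HH$,
\[
\langle(T_{P_i}-T_{P_1})f,g\rangle=\langle f,(T_{P_i}-T_{P_1})g\rangle=0 .
\]
Hence all the operators $T_{P_i}$ coincide on $\HH_2$.

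Choose an orthonormal basis $\{f_l\}$ of $\HH_1$ consisting of common eigenvectors, and let $\lambda_l\in\R^n$ be the tuple of eigenvalues of $\mathbf T$ on $f_l$. Let $e_2$ be the orthogonal projection of $e$ to $\HH_2$, and $\rho$ the spectral measure of $T_{P_1}$ at $e_2$. It is a finite nonnegative measure on $\R$ with compact support. Then, for every polynomial $F$,
\begin{equation}\label{spectral}
\langle F(\mathbf T)e,e\rangle=\sum_l|\langle e,f_l\rangle|^2F(\lambda_l)+\int F(s,\ldots,s)\,d\rho(s).
\end{equation}

Gaussian quadrature provides a positive formula of degree $2t+1$ for $\rho$ with at most $t+1$ nodes, all of them in the convex hull of the support of $\rho$. (If that support has at most $t+1$ points, take $\rho$ itself.) Replace the integral in (\ref{spectral}) by this formula, discard the terms with $\langle e,f_l\rangle=0$ and divide by $\langle e,e\rangle$. By Proposition \ref{orto}, the result is a positive formula of degree $2t+1$ for $\sigma^n$. It has at most $I(q,t)+t+1=B(q,t)$ nodes.

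It remains to locate them. The right-hand side of (\ref{spectral}) is the integral of $F$ against a nonnegative measure on $\R^n$, whose $i$-th marginal is the spectral measure of $T_{P_i}$ at $e$. Since $z_0$ and $z_1$ have the same height, (\ref{riesz}) shows that $e$ is orthogonal to the two functions in Theorem \ref{rama}. So each marginal is supported in $[-2,2]$. Consequently $\lambda_l\in[-2,2]^n$ whenever $\langle e,f_l\rangle\neq0$, and $\rho$ is supported in $[-2,2]$.
\end{proof}

\begin{cor}\label{order}
For every fixed $t\geq1$, as $n$ tends to infinity,
\[
\frac{n^t}{t!}\leq N(n,2t)\leq N(n,2t+1)\leq(2+o(1))\,n^t .
\]
In particular, $N(n,d)=\Theta\big(n^{\lfloor d/2\rfloor}\big)$ for every fixed $d$.
\end{cor}
\begin{proof}
The lower bound follows from Theorem \ref{stroud}(1). For the upper one, apply Theorem \ref{main} with $q$ the least prime not smaller than $n$. Then $q=(1+o(1))n$ by the prime number theorem, and $B(q,t)=2q^t+O_t(q^{t-1})$. For $d\leq1$, a single node at the origin suffices.
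\end{proof}

Table \ref{tabla} displays the bound of Theorem \ref{main} for small degrees.

\begin{center}
\begin{tabular}{||c|c|l||}
\hline\hline
Degree & $t$ & $B(q,t)$\\
\hline\hline
5 & 2 & $2q^2+2q+12$\\
\hline
7 & 3 & $2q^3+2q^2+4q+14$\\
\hline
9 & 4 & $2q^4+2q^3+4q^2+4q+18$\\
\hline
11 & 5 & $2q^5+2q^4+4q^3+4q^2+6q+20$\\
\hline\hline
\end{tabular}
\captionof{table}{Upper bounds for the number of nodes when $n\leq q$}
\label{tabla}
\end{center}

Linear maps do not increase the degree of a polynomial. So our formulas also apply to convolutions of semicircle laws.

\begin{cor}\label{images}
Let $Y_1,\ldots,Y_L$ be independent random variables with law $\sigma$, let $u_1,\ldots,u_L\in\R^r$ and let $\mu$ be the law of $Y_1u_1+\cdots+Y_Lu_L$. Then, for fixed $t$, the product measure $\mu^n$ has a positive formula of degree $2t+1$ with at most $(2+o(1))(Ln)^t$ nodes, all of them in its support.
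\end{cor}
\begin{proof}
The measure $\mu^n$ is the image of $\sigma^{Ln}$ under a linear map. Apply that map to the nodes given by Corollary \ref{order}.
\end{proof}

\begin{rem}{\rm
The law $\sigma$ is that of the trace of a Haar-distributed matrix of $\mathrm{SU}(2)$, and $U_j$, evaluated at the trace, is the character of the $j$-th symmetric power. So Theorem \ref{main} gives a weighted set of $O(n^t)$ conjugacy classes of $\mathrm{SU}(2)^n$ on which every nontrivial irreducible character indexed by $\boldsymbol\alpha$, $|\boldsymbol\alpha|\leq2t+1$, has mean zero. The dual of an extended binary BCH code has the analogous property for the group $\{\pm1\}^n$.
}\end{rem}

\section{Gegenbauer weights}\label{gegen}

For $\nu>-1/2$, let $\gamma_\nu$ be the probability measure on $[-1,1]$ with density proportional to $(1-x^2)^{\nu-1/2}$, and let $\gamma_{-1/2}$ be the uniform measure on $\{-1,1\}$. The values $\nu=0$, $1/2$ and $1$ give, respectively, the Chebyshev weight of the first kind, the constant weight and the Chebyshev weight of the second kind. Formulas of optimal order are provided directly by BCH codes for $\gamma_{-1/2}$, by \cite{kup2} for $\gamma_0$ and by Theorem \ref{main} for $\gamma_1$.

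Given $E\subset\{-1/2,0,1\}$, we say that $\gamma_\nu$ is {\it reachable from $E$} if, for every $t$, some finite sum $S_t=\sum_ia_iY_i$ has the same moments as $\gamma_\nu$ up to order $2t$. Here the $a_i$ are positive and the $Y_i$ are independent, each with law $\gamma_\eta$ for some $\eta\in E$. The result of \cite{kup1} for the cube rests on the fact that $\gamma_{1/2}$ is reachable from $\{-1/2\}$. The next proposition shows that this is the only nontrivial reduction of this kind.

\begin{pro}\label{reach}
Let $\nu>-1/2$ and assume that $\gamma_\nu$ is reachable from $E$. Then either $\nu\in E$, or $\nu=1/2$ and $-1/2\in E$. In particular, $\gamma_1$ is not reachable from $\{-1/2,0\}$.
\end{pro}
\begin{proof}
The second and fourth moments of $\gamma_\nu$ are $v=1/(2\nu+2)$ and $3/((2\nu+2)(2\nu+4))$, so its fourth cumulant $\kappa$ is nonzero. Each $Y_i$ has variance at least $1/4$ and fourth cumulant of modulus at most $2$. Hence, for $t\geq2$, the coefficients of $S_t$ satisfy
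\[
\sum_ia_i^2\leq4v,\qquad|\kappa|\leq2\sum_ia_i^4\leq8v\max_ia_i^2 .
\]
So the largest coefficient is bounded above and bounded away from zero. Passing to a subsequence, we may assume that it converges to some $1/r>0$ and that the corresponding variable has a fixed law $\gamma_\eta$, $\eta\in E$.

The characteristic function of $\gamma_\nu$ is a constant multiple of $J_\nu(\xi)/\xi^\nu$, where $J_\nu$ is the Bessel function, and similarly for $\gamma_\eta$. By the method of moments, $S_t$ converges in law to $\gamma_\nu$, so the characteristic functions converge uniformly on compact sets. That of $S_t$ is a product over the summands. It follows that, for every positive zero $j_{\eta,k}$ of $J_\eta$, the number $rj_{\eta,k}$ is a zero $j_{\nu,k'}$ of $J_\nu$.

McMahon's expansion \cite[\S15.53]{wat} states that, as $k$ tends to infinity,
\[
j_{\eta,k}=\beta-\frac{C}{8\beta}-\frac{4C(7C-24)}{3(8\beta)^3}+O(\beta^{-5}),
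\]
where $\beta=(k+\eta/2-1/4)\pi$ and $C=4\eta^2-1$. Write $\beta'$ and $C'$ for the quantities attached in the same way to $j_{\nu,k'}$. Then $\beta'-r\beta$ tends to $0$. When $k$ increases by one, this difference changes by $\pi(h-r)$ for some integer $h$. Therefore $r$ is an integer and $\beta'=r\beta$ for all large $k$. Comparing the next two terms of the expansions, we obtain
\[
C'=r^2C,\qquad C'(7C'-24)=r^4C(7C-24),
\]
and hence $r^2C=r^4C$. If $\eta=-1/2$, then $C'=C=0$ and $\nu=1/2$. If $\eta\in\{0,1\}$, then $C\neq0$, so $r=1$ and $\nu^2=\eta^2$. Since $\nu>-1/2$, we conclude that $\nu=\eta$.
\end{proof}

\section{Conclusion}

We have determined, for every fixed degree $d$, the order $n^{\lfloor d/2\rfloor}$ of the least number of nodes of a positive cubature formula on the cube with the Chebyshev weight of the second kind. The formulas come from Hecke operators over $\F_q(\theta)$, and by Proposition \ref{reach} they cannot be obtained in all degrees by convolution from the earlier optimal ones. The same proposition shows that every Gegenbauer weight other than the constant one and the two Chebyshev ones requires a further construction. The leading constant also remains open: in degree $2t+1$ our upper bound and Stroud's lower bound differ asymptotically by the factor $2\,t!$.

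\end{document}
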